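# All secondary bifurcations on the layered branches of the diblock copolymer equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Ohta–Kawasaki equation with zero mass. For every $n$ and every $0<\sigma\le n^2$ we determine all bifurcation points on the $n$-layer branch, their types, their asymptotic location, and the Morse index along the whole branch. No computer assistance is used. For $\sigma=6$ and every $n\ge3$ there are exactly $n-1$ such points. All are pitchforks, except that one is transcritical when $3\mid n$. In this range our result makes the conditional theorem of Rizzi, Sander and Wanner unconditional and global, and it corrects that theorem at the 1:3 resonance.

## 1. Introduction

Let $\lambda,\sigma>0$ and let $f$ be smooth and odd. Zero-mass equilibria of the Ohta–Kawasaki equation solve
$$-(u''+\lambda f(u))''-\lambda\sigma u=0\ \text{ on }(0,1),\qquad u'=u'''=0\ \text{ at }0,1,\qquad \int_0^1u=0 .$$
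By reflection we work in the space $X$ of even, 2-periodic $H^2_{\rm loc}$ functions of mean zero. Let $P$ subtract the mean, and let $G=(-\partial^2)^{-1}$ on periodic functions of mean zero. The equation and its linearization become
$$-u''-\lambda Pf(u)+\lambda\sigma Gu=0,\qquad \mathcal H=-\partial^2-\lambda Pf'(u)+\lambda\sigma G .\tag{1}$$
The Morse index of $u$ is the number of negative eigenvalues of $\mathcal H$.

Fix $n\ge1$. For $0\le k\le n$, let $X^k$ be the closed span of the functions $\cos j\pi x$ with $j\ge1$ and $j\equiv\pm k \pmod{2n}$. Thus $X^n$ consists of the functions with the cyclic symmetry $u(x+1/n)=-u(x)$. It is called $X_a$ in [RSW].

We use the Crandall–Rabinowitz theorem [CR] in the following form. Let $u_\lambda$ be a smooth solution branch. Suppose that at $\lambda_0$ we have $\ker\mathcal H=\mathbb R\phi$ and
$$I:=\int_0^1\phi\,\frac{d\mathcal H}{d\lambda}\phi\ne0,\tag{T}$$
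where the derivative is taken along the branch. Then the other nearby solutions form one curve $(\lambda(\alpha),\,u_{\lambda(\alpha)}+\alpha\phi+O(\alpha^2))$, and
$$\lambda'(0)=\frac{\lambda_0}{2I}\int_0^1f''(u_{\lambda_0})\phi^3 .\tag{2}$$
As in [RSW] and [BSW], the bifurcation is called a *pitchfork* if $\lambda'(0)=0$, and *transcritical* otherwise.

### Previous results

- Lessard, Sander and Wanner [LSW] validated $\mathbb Z_2$-symmetry-breaking pitchforks by computer, following the numerical study [JSW].
- Rizzi, Sander and Wanner [RSW, Theorem 3.2] assume that a solution in $X^n$ has a one-dimensional kernel outside $X^n$ and satisfies (T). They conclude that a pitchfork occurs. They verify the hypotheses by computer at four points with $\sigma=6$.
- Breden, Sander and Wanner [BSW] extend this framework to general symmetries, nonzero mass, two dimensions and transcritical points. The hypotheses are again verified by computer at individual points.
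- Analytic results are known in limiting regimes. Ren and Wei [RW] construct $n$-layer local minimizers for large $\lambda$. Grinfeld and Lord [GL] analyse the equivalent Ericksen bar near double eigenvalues of the zero solution.

To my knowledge, the number and types of the bifurcation points on an entire branch were not known.

### New results

The first theorem holds for all $\sigma$ and $f$. It removes the hypothesis on the kernel dimension and reduces the bifurcation conditions to one scalar function.

**Theorem 1.** Let $u_\lambda\in X^n\setminus\{0\}$ be a smooth solution branch along which $\mathcal H$ is injective on $X^n$. The function $\tau(\lambda)$ defined in Section 2 has the following properties.

(a) Always $\dim\ker\mathcal H\le1$. A nontrivial kernel lies in one space $X^k$ with $k<n$, and then $\tau=\sin^2(k\pi/2n)$.

(b) Conversely, if $\tau=\sin^2(k\pi/2n)$ with $1\le k<n$, then the kernel is nontrivial. Condition (T) holds if and only if $\tau'(\lambda)\neq0$.

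(c) If in addition (T) holds and $3k\ne n$, the bifurcation is a pitchfork.

The main result has no spectral hypotheses.

**Theorem 2.** Let $f(u)=u-u^3$ and $0<\sigma\le n^2$. Put
$$\lambda_n=\frac{n^4\pi^4}{n^2\pi^2-\sigma},\qquad K=\Big\{k:\ 1\le k<n,\ \ \sigma\Big(\frac1{k^2}+\frac1{n^2}\Big)<\pi^2\Big\}.$$

(a) The branch in $X^n$ bifurcating from $(\lambda_n,0)$ consists of two analytic graphs $\pm u_\lambda$ over all of $(\lambda_n,\infty)$.

(b) Along it, $\mathcal H$ is singular at exactly $|K|$ values $\lambda_{n,k}$, $k\in K$, which increase strictly with $k$. At $\lambda_{n,k}$ the kernel is one-dimensional and lies in $X^k$, and (T) holds.

(c) The Morse index of $u_\lambda$ is $\#\{k\in K:\lambda_{n,k}>\lambda\}$. In particular, the branch is linearly stable beyond its last bifurcation point.

(d) The bifurcation at $\lambda_{n,k}$ is a pitchfork if $3k\ne n$, and is transcritical if $3k=n$.

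(e) Let $R=64n^2\sigma^{-1}\sin^2(k\pi/2n)$. As $R\to\infty$, uniformly in $n,k,\sigma$,
$$\sqrt{2\lambda_{n,k}}\,/\,n=\log R+\log\log R+o(1).$$

We note three consequences.

1. For $\sigma=6$ and every $n\ge3$ we have $K=\{1,\dots,n-1\}$. This covers every branch in Figures 1 and 2 of [RSW]. The $n$-layer branch becomes stable at $\lambda_{n,n-1}\sim2n^2\log^2n$.

2. The point $\lambda_{3,1}$ for $\sigma=6$ satisfies all hypotheses of [RSW, Theorem 3.2] but is not a pitchfork. So the pitchfork conclusion of that theorem, repeated in [BSW, §2.1], needs the restriction $3k\neq n$. The proof in [RSW] infers that the Lyapunov–Schmidt map is odd from the oddness of the equation. However, $u\mapsto-u$ does not preserve a small neighbourhood of a nonzero solution. The existence of the bifurcating branch is unaffected.

3. Part of Conjecture 1 in [GL] states, in our notation, that $\lambda_{n,n-1}\to\infty$ as $\sigma\to0$. Part (e) proves this with the sharp rate.

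We do not determine the direction of the pitchforks, and we do not claim that the range $\sigma\le n^2$ is optimal.

The main step is to prove that $\tau$ increases along the branch, until a direct stability estimate takes over. A trace formula for $\tau'/\tau$ does this without estimating exponentially small eigenvalues. The underlying tools are classical: hidden dihedral symmetry [GSS], the special role of third-order resonance [Me], variation of functional determinants [F], and Hill's and Lamé's equations [MW].

## 2. The discriminant

For $\delta>0$ and a smooth $L$-periodic function $q$, consider
$$y''=By,\qquad y=\binom{\phi}{\psi},\qquad B=\begin{pmatrix}q&1\\-\delta&0\end{pmatrix}.\tag{3}$$
With $J=\operatorname{diag}(1,-1/\delta)$, the matrix $JB$ is symmetric. Hence
$$\Omega(y,\tilde y)=y'\cdot J\tilde y-y\cdot J\tilde y'$$
is constant for any two solutions. It is a symplectic form on the four-dimensional solution space, and it is preserved by the shift $Sy=y(\cdot+L)$. Define
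$$C=\tfrac12(S+S^{-1}),\qquad \tau=\tfrac1{16}\det(\mathrm{Id}-S).$$

Suppose $q$ is even about some point. Let $\mathcal N_+$ and $\mathcal N_-$ be the planes of solutions that are even and odd about that point. They are isotropic, dual to each other under $\Omega$, and invariant under $C$. Since $\Omega(Cy,\tilde y)=\Omega(y,C\tilde y)$, the map $C$ has the same eigenvalues $D_1,D_2$ on both planes. The eigenvalues of $S$ occur in reciprocal pairs, so
$$4\tau=(1-D_1)(1-D_2).\tag{4}$$

**Proof of Theorem 1.** Take $L=1/n$, $q=-\lambda f'(u_\lambda)$ and $\delta=\lambda\sigma$, and reflect about $x=0$. This defines $\tau(\lambda)$. Elements of $\ker\mathcal H$ correspond to even 2-periodic solutions of (3). The translation mode $\phi=u_\lambda'$ gives a solution with $Sy=-y$. Hence
$$D_1=-1,\qquad D_2=1-2\tau .$$

(a) The operator $\mathcal H$ commutes with $C$, whose eigenspaces in $X$ are the $X^k$, with eigenvalues $\cos(k\pi/n)$. A kernel element in $X^k$ with $k<n$ gives an eigenvector of $C|_{\mathcal N_+}$ with eigenvalue different from $-1$. That eigenvalue is $D_2$, and it is simple.

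(b) Near the given parameter write $D_2=\cos\theta$ with $0<\theta<\pi$. Choose an eigenvector $y\in\mathcal N_+$ smoothly in $\lambda$. The recurrence $y(x+L)+y(x-L)=2\cos\theta\,y(x)$ gives
$$y(1)=\cos(n\theta)\,y(0),\qquad y'(1)=\frac{\sin n\theta}{\sin\theta}\,y'(L).$$
So $y$ yields a kernel element when $\theta=k\pi/n$.

The odd solution $y_-=\frac12(S-S^{-1})y$ is nonzero, because $\frac14(S-S^{-1})^2y=-\sin^2\theta\,y$. It is an eigenvector for the same simple eigenvalue. By duality,
$$\Omega(y_-,y)=y'(L)\cdot Jy(0)\ne0 .$$
Let a dot denote $d/d\lambda$. Then $\partial_x\Omega(\dot y,y)=\dot q\phi^2+(\dot\delta/\delta)\phi\psi$. Integrate over $(0,1)$ at $\theta=k\pi/n$, using $P\psi=\delta G\phi$:
$$I=\dot y'(1)\cdot Jy(1)=\frac{n\dot\theta}{\sin\theta}\,\Omega(y_-,y).$$
Since $\tau=\sin^2(\theta/2)$, this proves (b).

(c) In units of $\pi$ and modulo $2n$, the frequencies of $f''(u_\lambda)$ are $n$, and those of $\phi^3$ are $\pm k$ and $\pm3k$. For $0<k<n$, the integral in (2) therefore vanishes unless $3k=n$. ∎

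From now on $\langle\cdot\rangle$ is the mean over $(0,L)$. We write $\mathcal L_0=-\partial^2+Pq+\delta G$ for the operator on all $L$-periodic functions of mean zero.

**Lemma 3.** Let $q$ and $\delta>0$ depend smoothly on a parameter, with $L$ fixed. If $\mathcal L_0>0$, then $\tau\ne0$ and
$$\frac{\dot\tau}{\tau}=\frac{\dot\delta}{\delta}+\operatorname{tr}\big(\mathcal L_0^{-1}\dot{\mathcal L}_0\big).$$

*Proof.* An $L$-periodic solution of (3) has $\langle\phi\rangle=0$ and $\mathcal L_0\phi=0$. Hence $\tau\neq0$.

Write (3) as a first-order system with coefficient matrix $\mathbf B$ and fundamental matrix $\Phi$, where $\Phi(0)=\mathrm{Id}$. Then $S=\Phi(L)$ and $\dot S=S\int_0^L\Phi^{-1}\dot{\mathbf B}\Phi$. The periodic Green matrix of $\partial-\mathbf B$ is $\Phi(z)(\mathrm{Id}-S)^{-1}S\Phi(z')^{-1}$ for $z<z'$. Its upper right block is $-\mathcal G$, where $\mathcal G$ is the periodic Green matrix of $-\partial^2+B$. Therefore
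$$\frac{\dot\tau}\tau=-\operatorname{tr}\big((\mathrm{Id}-S)^{-1}\dot S\big)=\int_0^L\big(\dot q\,\mathcal G_{11}(z,z)-\dot\delta\,\mathcal G_{12}(z,z)\big)\,dz .$$
Solving $-\phi''+q\phi+\psi=f_1$ and $-\psi''-\delta\phi=f_2$ shows that, as operators,
$$\mathcal G_{11}=\mathcal L_0^{-1}P,\qquad P\mathcal G_{12}P=-\mathcal L_0^{-1}GP,\qquad\langle\mathcal G_{12}1\rangle=-1/\delta .$$
Taking traces gives the formula. ∎

## 3. The comparison problem $\sigma=0$

For $\ell>\pi$, let $W=W_\ell$ be the periodic solution of $W''=W^3-W$ that vanishes at $0$ and $\ell$ and is positive between them. Let $a\in(0,1)$ be its amplitude, and put
$$p=1-W^2,\qquad\kappa=(1-a^2)^2,\qquad\Pi=\int_0^\ell p,\qquad H=-\partial^2+3W^2-1 .$$
Direct calculation gives
$$2W'^2=p^2-\kappa,\qquad p''=\kappa+2p-3p^2,\qquad Hp=-\kappa,\qquad H1=2-3p.\tag{5}$$

**Lemma 4.**

(i) $a^2\ge1-\pi^2/\ell^2$ and $2\sqrt2\le\Pi\le\pi$.

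(ii) The lowest Dirichlet eigenvalue of $H$ on $(0,\ell)$ is $3a^2/2$.

(iii) The eigenvalues $\nu_j$ of $PH$ on $\ell$-periodic functions of mean zero satisfy
$$\nu_j\ge\frac{6\sqrt2}{\ell},\qquad\sum_j\frac1{\nu_j}\le\frac{\sqrt2\,\ell-1}{3}.$$

*Proof.* (i) Write $W=a\sin\vartheta$. Then $\vartheta'^2=1-\frac{a^2}2(1+\sin^2\vartheta)\ge1-a^2$, which gives the first claim.

Next substitute $W\sqrt{2-W^2}=\sqrt{1-\kappa}\,\sin t$. Then $t'=\sqrt2\,p/\sqrt{1+p}$, so
$$\Pi=\int_0^\pi\sqrt{\frac{1+p}2}\,dt,\qquad p=\sqrt{\cos^2t+\kappa\sin^2t}.$$
Thus $\Pi$ is an increasing concave function of $\kappa\in[0,1]$, with end values $2\sqrt2$ and $\pi$. Differentiating under the integral, and using concavity, we also get
$$\Pi_\kappa=\frac{\ell-\Pi}{4(1-\kappa)},\qquad \Pi-2\sqrt2\ge\kappa\,\Pi_\kappa .\tag{6}$$

(ii) The function $\vartheta'\sin\vartheta$ is positive on $(0,\ell)$ and is an eigenfunction with eigenvalue $3a^2/2$.

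(iii) *The lowest eigenvalue.* By (5), $\operatorname{span}\{1,p\}$ is $H$-invariant. It contains the eigenfunctions $p-\nu/3$, where $\nu=1\pm\sqrt{1+3\kappa}$. One is positive, and the other changes sign exactly once on $(0,\ell/2)$. So they are the first two even periodic eigenfunctions of $H$. It follows that the lowest even eigenfunction of $PH$ is $Pp$, whose eigenvalue is $3\Pi/\ell$.

The lowest odd eigenfunction is $\sin2\vartheta$, with eigenvalue $3(1-a^2/2)$. Since $\vartheta'$ decreases on $(0,\ell/2)$, the mean of $W^2$ is at least $a^2/2$. Hence all $\nu_j\ge3\Pi/\ell\ge6\sqrt2/\ell$.

*The trace.* By (5), both $W'$ and
$$Z=W'\int_0^z(p-\kappa)-W(p+\kappa)$$
solve $Hy=0$. Their Wronskian is $-\kappa(1-\kappa)$, and
$$Z(z+\ell)=-Z(z)-(\Pi-\kappa\ell)W'(z).$$
The monodromy matrix has trace $-2$. So the periodic Green function of $H$ has diagonal $-y_z(z+\ell)/4$, where $Hy_z=0$, $y_z(z)=0$ and $y_z'(z)=1$. This equals
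$$-\frac{(\Pi-\kappa\ell)\,W'^2}{4\kappa(1-\kappa)}.$$
Since $H^{-1}1=-p/\kappa$, passing to the inverse of $PH$ on mean-zero functions adds $p^2/(\kappa\Pi)$ to the diagonal. By (5) and (6), the resulting diagonal is
$$\frac1\Pi+\Big(\Pi_\kappa-\frac{\Pi^2-8}{4\kappa\Pi}\Big)W'^2\ \le\ \frac1\Pi+\Pi_\kappa\,\frac{3\Pi-2\sqrt2}{4\Pi}\,W'^2 .$$
Integrating (5) gives $\int_0^\ell W'^2=(\Pi-\kappa\ell)/3\le(1-\kappa)\Pi/3$. Therefore
$$\sum_j\frac1{\nu_j}\le\frac\ell\Pi+\frac{(\ell-\Pi)(3\Pi-2\sqrt2)}{48}.$$
For fixed $\ell$, the right side decreases in $\Pi\in[2\sqrt2,\pi]$. Its value at $\Pi=2\sqrt2$ is $(\sqrt2\ell-1)/3$. ∎

## 4. The primary branch

For the rest of the paper $f(u)=u-u^3$ and $s:=\sigma/n^2\le1$. Put
$$\gamma=\frac s{\pi^2},\quad c=\frac s7,\quad b=\sqrt{1-c},\qquad L=2h=\frac{\sqrt\lambda}n,\quad\varepsilon=\frac\pi L,\quad\delta=\frac s{L^2}=\gamma\varepsilon^2 .$$
Note that $\lambda>\lambda_n$ means $\varepsilon^2<1-\gamma$.

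For $u\in X^n$, write $u(x)=U(z)$ with $z=h+\sqrt\lambda\,x$. Then $U$ is odd about $0$ and even about $h$, and (1) becomes
$$U''=U^3-U+V,\qquad V''=-\delta U.\tag{7}$$
On $[0,h]$,
$$V(z)=\delta GU(z)=\delta\int_0^h\min(z,z')\,U(z')\,dz'.\tag{8}$$
The linearization is $\mathcal L=\mathcal H/\lambda=-\partial^2+Pq+\delta G$, with $q=3U^2-1$. The rescaling does not change $\tau$.

Call a solution *admissible* if $U>0$ and $V\le cU$ on $(0,h]$. Write $M=\max U$ and $v=V/U$. Define $\underline U(z)=bW_{bL}(bz)$ if $bL>\pi$, and $\underline U=0$ otherwise.

**Lemma 5.** Every admissible solution has the following properties.

(i) $M<1$, the function $\min(U,b)$ is concave on $[0,L]$, and $0<v\le s/(8b)<c$.

(ii) $0<1-\gamma-\varepsilon^2\le M^2$.

(iii) Let $0<A\le\min(M,b)$. The set $\{U<A\}\cap[0,h]$ is an initial interval on which $U'>0$ and
$$(A^2-U^2)\Big(b^2-\frac{A^2+U^2}2\Big)\le U'^2\le\frac12(1-U^2)^2 .$$

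(iv) $\underline U\le U\le W_L$ on $[0,L]$.

*Proof.* (i) By (8), $V>0$ on $(0,h]$. Evaluating (7) at a maximum gives $M<1$. Since $-U''\ge U(b^2-U^2)$, the function $U$ is strictly concave wherever $0<U<b$. Hence $\tilde U=\min(U,b)$ is concave on $[0,L]$ and nondecreasing on $[0,h]$. For $z,z'\in(0,h]$ this gives
$$bU(z')\le\tilde U(z')\le U(z)\max(1,z'/z).$$
Inserting this in (8) yields $v\le\delta h^2/(2b)=s/(8b)$. Finally, $8b>7$.

(ii) Testing (7) with $\sin\varepsilon z$ gives
$$(1-\gamma-\varepsilon^2)\langle U\sin\varepsilon z\rangle=\langle U^3\sin\varepsilon z\rangle.\tag{9}$$

(iii) The first assertion follows from the proof of (i). Up to the first zero of $U'$, the quantity $U'^2+b^2U^2-U^4/2$ is nonincreasing and $U'^2-\frac12(1-U^2)^2$ is nondecreasing. These facts give the two bounds.

(iv) On a component of $\{U<\underline U\}$ in $(0,L)$, the Wronskian $\underline U'U-\underline UU'$ has derivative at least $U\underline U(\underline U^2-U^2)>0$. But it is nonnegative at the left end and nonpositive at the right end, a contradiction. The same argument on $\{W_L<U\}$ gives the upper bound. ∎

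For smooth $\phi$ with the symmetries of $U$, the quotient $w=\phi/U$ is smooth and even about $0$ and $h$. We have
$$\frac{\mathcal L(Uw)}U=\mathcal Kw-v\,(w-Ew),\qquad \mathcal Kw=-\frac{(U^2w')'}{U^2}+2U^2w,\qquad Ew=\frac{\delta G(Uw)}V.\tag{10}$$
By (8), $Ew(z)$ is a weighted average of $w$. Also, $\mathcal Kw\ge0$ implies $w\ge0$, as one sees by testing with $U^2\min(w,0)$.

If $M^2\ge\frac13$, Lemma 5(iii) with $A^2=\frac13$ gives $U'^2\ge\frac12(\frac13-U^2)$. Hence
$$\mathcal K\big(\tfrac52-U^2\big)=6U'^2+3U^2+2UV\ge1\qquad\text{if }M^2\ge\tfrac13 .\tag{11}$$
In the opposite case, Lemma 5(ii) gives
$$\varepsilon^2>\tfrac12\quad\text{and}\quad h^2<5\qquad\text{if }M^2<\tfrac13.\tag{12}$$

**Proposition 6.** For each $\lambda>\lambda_n$ there is exactly one admissible solution. It depends analytically on $\lambda$ and tends to $0$ as $\lambda\downarrow\lambda_n$. At this solution $\mathcal L>0$ on $X^n$.

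*Proof.* We first prove positivity at any admissible solution. If $M^2\ge\frac13$, put $\phi=U(\frac52-U^2)$. By (11), $(-\partial^2+q)\phi\ge(\frac25-\frac17)\phi>0$ on $(0,L)$. So $-\partial^2+q$ is positive with Dirichlet conditions, and $\mathcal L>0$ on $X^n$.

If $M^2<\frac13$, consider $\mathcal L-2U^2$ on $X^n$. It annihilates $U$, and its second eigenvalue is at least $9\varepsilon^2-1>0$. Hence it is nonnegative, and again $\mathcal L>0$.

The implicit function theorem now continues each admissible solution analytically. It remains admissible, because $U'(0)>0$ and $v\le s/(8b)<c$.

Over a compact subset of $(\lambda_n,\infty)$, the admissible solutions form a compact set. Indeed, $|U|<1$ gives bounds on all derivatives. Limits are nonzero by Lemma 5(ii), so they satisfy $cU\ge V>0$ on $(0,h]$. The number of admissible solutions is therefore finite and independent of $\lambda>\lambda_n$.

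As $\lambda\downarrow\lambda_n$, all of them tend to zero by (9). At $(\lambda_n,0)$ the kernel in $X^n$ is spanned by $\sin\varepsilon z$, and the eigenvalue crosses zero transversally. By [CR] and (9), the small nonzero solutions form one curve
$$U=\alpha\sin\varepsilon z+O(\alpha^3),\qquad1-\gamma-\varepsilon^2=\tfrac34\alpha^2+O(\alpha^4).$$
Along it $v\to\gamma<c$, so these solutions are admissible exactly when $\alpha>0$. Hence the number is one. ∎

This proves Theorem 2(a).

## 5. Monotonicity of the discriminant

In this section a dot denotes $\lambda\partial_\lambda$ at fixed $x$. Differentiating the equation gives $\mathcal L\dot U=-U''$. Also $\mathcal LU=2U^3$. Thus $Y=\dot U+U/2$ satisfies
$$\mathcal LY=U-V.\tag{13}$$

**Lemma 7.** $Y>0$ on $(0,h]$.

*Proof.* Let $w=Y/U$ and $\omega=\max w-\min w$. By (10),
$$\mathcal Kw=F:=1-v+v\,(w-Ew).$$
If $\omega\le6$, then $F>0$ because $v<\frac17$. Hence $w\geq0$. In fact $w>0$, since $\mathcal Kw\le0$ at a zero minimum.

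If $\omega>6$, then
$$-\frac{\omega-6}7\le F\le\frac{\omega+6}7<\frac{2\omega}7 .$$
When $M^2\ge\frac13$, comparison with (11) then gives $\omega\le\frac52\cdot\frac{2\omega}7$, which is absurd. So $w>0$ whenever $M^2\ge\frac13$, and in particular for large $\lambda$.

Suppose positivity fails for some $\lambda$. By continuity there is a $\lambda$ at which $\min w=w(z_1)=0$ for some $z_1\in[0,h]$. There $\omega=\max w>6$ and $M^2<\frac13$. In particular $U$ increases on $[0,h]$, and $q<0$.

From $-(U^2w')'\le\frac{2\omega}7U^2$ we get $-w'\le2\omega z/7$. Hence $w\le\omega h^2/7$ on $[0,z_1]$.

On $[z_1,h]$ we have $Y(z_1)=Y'(z_1)=0$ and
$$Y''=qY+\delta GY-(U-V)\le\omega V\le\omega U/7 .$$
Hence $w\le\omega h^2/14$ there. By (12), $\max w<\omega$, a contradiction. ∎

**Lemma 8.** Let $h\le5/s$. On $L$-periodic functions of mean zero, the operator $\mathcal L_*=-\partial^2+P(3\underline U^2-1)$ satisfies $0<\mathcal L_*\le\mathcal L_0$ and
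$$\operatorname{tr}\mathcal L_*^{-1}\le T(h):=\frac{2\sqrt2\,h-1}{2.777-0.1011\min(h,5)} .$$

*Proof.* Lemma 5(iv) gives $\mathcal L_*\le\mathcal L_0$. If $bL>\pi$, apply Lemma 4(iii) with $\ell=bL$. The eigenvalues of $\mathcal L_*$ are
$$b^2\nu_j-c\ \ge\ \nu_j\Big(b^2-\frac{cbh}{3\sqrt2}\Big).$$
Since $b^2\ge\frac67$ and $ch\le\min(h,5)/7$, they are positive, and
$$\operatorname{tr}\mathcal L_*^{-1}\le\frac{2\sqrt2\,h-1/b}{3b-ch/\sqrt2}\le T(h).$$
If $bL\le\pi$, then $\pi/2<h<1.7$. The eigenvalues are $(j\pi/h)^2-1>0$ for $j\ne0$, and the trace is $1-h\cot h<1.23<T(h)$. ∎

**Proposition 9.** If $\lambda>\lambda_n$ and $h\le5/s$, then $\tau>0$ and $\tau'(\lambda)>0$.

*Proof.* At $\lambda_n$ we have $U=0$, and the solutions of (3) have frequencies $\varepsilon$ and $\sqrt\gamma$. So
$$\tau(\lambda_n)=\sin^2(\theta_0/2)>0,\qquad\theta_0=\pi\sqrt{\gamma/(1-\gamma)}\in(0,\pi).\tag{14}$$
By Lemmas 3 and 8, $\tau$ stays positive while $h\le5/s$.

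Apply Lemma 3 in the variable $x$, in which the period is fixed. With $m=6UY$ we have $\dot{\mathcal H}/\lambda=P(m-1)+\delta G$. Let $g(z)$ be the diagonal of the kernel of $\mathcal L_0^{-1}$. Then
$$\frac{\dot\tau}\tau=1+\int_0^Lgm-\operatorname{tr}\mathcal L_0^{-1}+\delta\operatorname{tr}(\mathcal L_0^{-1}G).$$
The last term is positive.

On $L$-periodic functions of mean zero, $\delta G\le\gamma/4$. Since $q\le2$, we get $\mathcal L_0\le-\partial^2+(10/7)^2$. Hence
$$Lg(z)\ge\sum_{j\ne0}\frac1{(j\pi/h)^2+(10/7)^2}=0.7h\coth\frac{10h}7-0.49\ge0.7h-0.5 .$$
By Lemma 7, $m\ge0$. Therefore
$$\dot\tau/\tau\ge(0.7h-0.5)\langle m\rangle-(T(h)-1).\tag{15}$$

It remains to bound $\langle m\rangle$ from below. Put
$$N=\langle U(U-V)\rangle=\langle U'^2\rangle+\langle U^4\rangle .$$
Fourier series give $N\ge(1-\gamma)\langle U^2\rangle$ and $\langle U'^2\rangle\ge\varepsilon^2\langle U^2\rangle\ge\varepsilon^2N$. In particular $\langle U^4\rangle\le(1-\varepsilon^2)N$. By (13), the inequality $VY\ge0$, and Cauchy–Schwarz for the positive operator $\mathcal L|_{X^n}$,
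$$\langle m\rangle\ge6\langle Y\mathcal LY\rangle\ge\frac{6\langle U\mathcal LY\rangle^2}{\langle U\mathcal LU\rangle}=\frac{3N^2}{\langle U^4\rangle}\ge\frac{3(1-\gamma)\langle U^2\rangle}{1-\varepsilon^2}.\tag{16}$$

*Case $h\le2.5$.* We claim that $\langle m\rangle\ge\frac54$.

If $M\le b$, then $U$ is concave and increasing on $[0,h]$. Choose $\alpha$ with $\int_0^h(U^2-\alpha^2z^2)=0$. The integrand changes sign once, from positive to negative, and $U^2+\alpha^2z^2$ increases. So $\int_0^h(U^4-\alpha^4z^4)\le0$, that is, $\langle U^4\rangle\le\frac95\langle U^2\rangle^2$. Then (16) gives $\langle m\rangle\ge\frac53(1-\gamma)^2>1.34$.

If $M>b$, concavity of $\min(U,b)$ gives $\langle U^2\rangle\ge b^2/3\ge\frac27$. Since $1-\varepsilon^2<0.606$, (16) gives $\langle m\rangle>1.27$.

This proves the claim. In this range $T(h)-1\le1.121h-1.396$, so (15) yields $\dot\tau/\tau\ge0.771-0.246h>0$.

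*Case $h\ge2.5$.* By Lemmas 5(iv) and 4(i), $\langle U^2\rangle\ge\langle\underline U^2\rangle\ge b(b-\varepsilon)$. With $b^2\ge\frac67$ and $\gamma\le\pi^{-2}$, (16) gives
$$\langle m\rangle\ge\frac{h(2.31h-3.93)}{h^2-2.46}.$$
Moreover $T(h)-1\le1.36h-1.99$. Indeed, this holds at $h=2.5$ and $h=5$, the function $T$ is convex between these points, and it has slope less than $1.25$ for $h>5$. So $(h^2-2.46)\,\dot\tau/\tau$ is at least
$$\begin{aligned}&h(2.31h-3.93)(0.7h-0.5)-(h^2-2.46)(1.36h-1.99)\\&\qquad=0.257h^3-1.916h^2+5.3106h-4.8954 .\end{aligned}$$
This cubic exceeds $0.42$ at $h=2.5$. It is increasing, because its derivative has negative discriminant. ∎

## 6. Stability for long periods

**Proposition 10.** If $h\ge5/s$, then $\mathcal H>0$ on all of $X$.

*Proof.* Here $h\ge5$, so $M^2>\frac34$ by Lemma 5(ii).

*Step 1: the number $\mu=-U''(h)/U(h)$ satisfies $|\mu|\le0.4/h$.*

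Apply Lemma 5(iii) with $A^2=\frac34$. It gives $U(h)\ge A$, and $U'\ge(A^2-U^2)/\sqrt2$ while $U<A$. So $U^2$ reaches $\frac23$ at a point
$$z_0\le\sqrt{8/3}\,\operatorname{artanh}\sqrt{8/9}<3,$$
and $0<U'(z_0)\le1/(3\sqrt2)$. On $[z_0,h]$ we have $q\ge1$ and
$$(-\partial^2+q)U'=-V'\in[-\delta(h-z),0],\qquad U'(h)=0 .$$
The maximum principle gives
$$-\delta(h-z)\le U'(z)\le\frac{\sinh(h-z)}{3\sqrt2\,\sinh(h-z_0)} .$$
Letting $z\to h$ and using $h\ge5$, we obtain
$$|\mu|\le\frac2{\sqrt3}\max\Big\{\frac1{4h^2},\ \frac1{3\sqrt2\,\sinh(h-3)}\Big\}\le\frac{0.4}h .$$

*Step 2: an identity for the quadratic form.*

Regard $\phi\in X$ as a $2nL$-periodic function of $z$, and let $\chi$ be its antiderivative of mean zero. The form of $\mathcal L$ over one period is
$$Q=\int\big(\phi'^2+q\phi^2+\delta\chi^2\big).$$
Put $h_j=jL+h$ and $\xi_j=\phi(jL)/U'(jL)$. On the cell $(h_{j-1},h_j)$ define
$$\eta=\phi-\xi_jU',\qquad\zeta=\chi-\xi_jU .$$
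Then $\eta$ is continuous and vanishes at every point $jL$. Inside each cell $\zeta'=\eta$, and at $h_j$ the function $\zeta$ jumps by $\Delta_j=(\xi_j-\xi_{j+1})U(h_j)$.

We have $U'''=qU'+V'$, and $U'=V'=0$ at the ends of each cell. Integration by parts gives
$$\int_{h_{j-1}}^{h_j}\big(\eta'U''+q\eta U'+\delta\zeta U\big)=\big[\eta U''\big]_{h_{j-1}}^{h_j}.$$
The same integral with $(\eta,\zeta)$ replaced by $(U',U)$ vanishes. Consequently
$$Q=\sum_j\big(\alpha_j^2+\beta_j^2-2\mu\,\eta(h_j)\Delta_j\big),\tag{17}$$
where
$$\alpha_j^2=\int_{jL}^{(j+1)L}(\eta'^2+q\eta^2),\qquad\beta_j^2=\delta\int_{jL}^{(j+1)L}\zeta^2 .$$

*Step 3: each summand is positive definite.*

Take $j=0$, omit the index, and use norms in $L^2(0,L)$. By Lemmas 4(i), 4(ii) and 5(iv),
$$\alpha^2\ge\big(\tfrac32(b^2-\varepsilon^2)-c\big)\|\eta\|^2\ge0.99\|\eta\|^2 .$$
So we may take $\alpha,\beta\ge0$. Also $\|\eta'\|^2\le\alpha^2+\|\eta\|^2$, and therefore $|\eta(h)|\le(\|\eta\|\|\eta'\|)^{1/2}\le1.2\alpha$.

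For $t(z)=\min(z,L-z)$, integration by parts gives $h\Delta=-\int_0^L(t\eta+t'\zeta)$. Using $h\ge5$ and $1/s\le h/5$,
$$|\Delta|\le\sqrt{2h/3}\,\|\eta\|+\sqrt{8h/s}\,\beta\le h\,(0.37\alpha+1.27\beta).$$
By Step 1, the summand in (17) is at least $0.64\alpha^2-1.22\alpha\beta+\beta^2$. This form is positive definite.

Thus $Q\ge0$. If $Q=0$, then $\eta=\zeta=0$, all $\xi_j$ are equal, and $\phi$ is a multiple of $U'$. But $\phi$ is even about $h$ and $U'$ is odd about $h$. Hence $\phi=0$. ∎

**Proof of Theorem 2(b) and (c).** For $1\le k<n$, the condition $k\in K$ is equivalent to $k\pi/n>\theta_0$. Apply Theorem 1(a), Propositions 6, 9 and 10, and (14). They show that $\mathcal H$ can be singular only when $h<5/s$ and $\tau=\sin^2(k\pi/2n)$ for some $k\in K$. This happens at most once for each $k$. Each time the kernel is one-dimensional, so the Morse index changes by at most one.

At $(\lambda_n,0)$, the eigenvalue of $\mathcal L$ on $\cos k\pi x$ is $(r-\gamma)(r-\varepsilon^2)/r$, where $r=(k\varepsilon/n)^2$. It is negative exactly when $k\in K$. So the index is at least $|K|$ just above $\lambda_n$. By Proposition 10 it is zero at $h=5/s$.

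Therefore all $|K|$ possible crossings occur, and each lowers the index by one. Their order and condition (T) follow from $\tau'>0$ and Theorem 1(b). ∎

## 7. The 1:3 resonance: proof of Theorem 2(d)

By Theorem 1(c), only the case $3k=n$ remains. For $\lambda\in[\lambda_n,\lambda_{n,k}]$ write $\tau=\sin^2(\theta/2)$, so that $0<\theta\le\pi/3$. Let $y=(\phi,\psi)$ be a nonzero solution of (3) that is odd about $z=0$ and satisfies $Cy=\cos\theta\,y$. Choose it continuously in $\lambda$, with $\phi=\sin(\theta_0z/L)$ at $\lambda_n$.

**Claim.** Throughout this parameter interval, $\phi'(0)>0$ and $\phi>0$ on $(0,L]$.

The property is open and holds at $\lambda_n$. Consider a first parameter at which it fails. There $\phi\ge0$ and $\phi\not\equiv0$ on $[0,L]$. Either $\phi$ has a double zero in $[0,L)$, or $\phi(L)=0$.

Since $\psi'$ is even, the eigenvalue relation gives $\psi'(L)=\cos\theta\,\psi'(0)$. Hence
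$$(1-\cos\theta)\psi'(0)=\delta\int_0^L\phi>0 .$$
As $\psi'$ is nonincreasing and $\cos\theta>0$, we get $\psi'>0$ on $[0,L]$ and $\psi>0$ on $(0,L]$.

We use two identities:
$$\phi'U'-\phi U''=\psi U+\delta^{-1}\psi'V',\tag{18}$$
$$\phi'U-\phi U'=\delta^{-1}(\psi'V-\psi V')+2\int_0^zU^3\phi .\tag{19}$$
The first says that $\Omega(y,(U',V'))=0$, which holds because these solutions belong to different eigenvalues of $C$. The second follows by differentiating both sides and using (3) and (7).

The right side of (18) is positive on $[0,h]$. This excludes a double zero there. On $[h,L]$ we have $V\ge0\ge V'$, and they do not vanish together, so the right side of (19) is positive. This excludes a double zero in $[h,L]$. It also excludes $\phi(L)=0$, because $U(L)=0$. The claim follows.

Now take $\theta=\pi/3$. Then $\phi(z+L)+\phi(z-L)=\phi(z)$. Together with oddness this gives
$$\phi(z+L)=\phi(z)+\phi(L-z),\qquad\phi(z+2L)=\phi(L-z),\qquad\phi(z+3L)=-\phi(z).$$
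The function $\phi(\cdot+L)$ is even about $h$ and $6L$-periodic, so it spans $\ker\mathcal H$. The product $U\phi(\cdot+L)^3$ has period $3L$. Using $U(z+L)=-U(z)$, we find
$$\begin{aligned}\int_0^{3L}U(z)\,\phi(z+L)^3\,dz&=\int_0^LU\big[\phi(z+L)^3-\phi(L-z)^3-\phi(z)^3\big]\,dz\\&=3\int_0^LU(z)\,\phi(z)\,\phi(L-z)\big[\phi(z)+\phi(L-z)\big]\,dz>0 .\end{aligned}$$
The interval $0<x<1$ consists of $k$ such periods, and $f''(u)=-6u$. By (2), $\lambda'(0)\ne0$. ∎

## 8. Location: proof of Theorem 2(e)

In the notation of Section 3, put $d(\ell)=\Pi/(\ell\kappa)$. This function is bounded on bounded subsets of $(\pi,\infty)$. We have $\ell=2\sqrt{1+\mathsf k^2}\,\mathsf K(\mathsf k)$, where $\mathsf k^2=a^2/(2-a^2)$ and $\mathsf K$ is the complete elliptic integral. The standard expansion $\mathsf K=\frac12\log\frac{16}{1-\mathsf k^2}+o(1)$ gives $\kappa\sim64e^{-\sqrt2\ell}$. Since $\Pi\to2\sqrt2$,
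$$16\,d(\ell)\sim\frac{e^{\sqrt2\,\ell}}{\sqrt2\,\ell}\qquad(\ell\to\infty).\tag{20}$$

Consider (3) with the fixed potential $3W_L^2-1$, and let $\delta\downarrow0$. At $\delta=0$, the even solutions $(W_L',0)$ and $(p/\kappa,1)$ are eigenvectors of $C$ with eigenvalues $-1$ and $1$. Normalize the continuation of the second one by $\psi(0)=1$. Then
$$1-D_2=\psi(0)-\psi(L)=\delta\int_0^L(L-z)\phi=\delta\Big(\frac{L\Pi}{2\kappa}+o(1)\Big).$$
By (4), $4\tau/\delta\to L^2d(L)$. If $bL>\pi$, rescaling shows that the corresponding limit for the potential $3\underline U^2-b^2$ is $L^2d(bL)/b^2$.

Now let $(q,\delta)$ be the actual coefficients at $\lambda_{n,k}$, where $h<5/s$. Apply Lemma 3 along the straight segments
$$(q,\delta)\to(3W_L^2-1,\,0)\qquad\text{and}\qquad(3\underline U^2-b^2,\,0)\to(q,\delta).$$
On both segments $\mathcal L_0\ge\mathcal L_*$. By Lemma 5(iv), $\dot{\mathcal L}_0\ge-\gamma/4$ on the first and $\dot{\mathcal L}_0\ge-c$ on the second. Since $R=64\tau/s$ and $s=\delta L^2$, integration and Lemma 8 give
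$$16\,b^{-2}d(bL)\,e^{-cT(h)}\le R\le16\,d(L)\,e^{\gamma T(h)/4},\tag{21}$$
where the lower bound requires $bL>\pi$. Both exponents are $O(sL)$, and $sL<10$.

Let $R\to\infty$. The upper bound forces $L\to\infty$. The lower bound then gives $L=O(\log R)$. Since $s\le64/R$, it follows that $sL\to0$. Now (20) and (21) yield
$$R\sim\frac{e^{\sqrt2L}}{\sqrt2L}.$$
Inverting this relation, with $L=\sqrt{\lambda_{n,k}}/n$, proves (e). ∎
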